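\documentclass{amsart}
\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath,amsfonts}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{thm}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}

\title{Highly twisted slice arborescent knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the slice-ribbon conjecture for knots which bound a plumbing of highly twisted annuli along an arbitrary forest, and classify these knots up to concordance. The results hold in the topological category and distinguish mutants. The proof uses the growth of Casson--Gordon signatures to pair up the annuli, and rotation numbers of twisted monodromies to recover the order in which they are plumbed.
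\end{abstract}

\maketitle

\section{Introduction}

A knot in the 3-sphere is \emph{slice} if it bounds a smooth disk in the 4-ball, \emph{topologically slice} if it bounds a locally flat one, and \emph{ribbon} if it bounds a smooth disk on which the radial function has no interior maximum. Fox's slice-ribbon conjecture predicts that the first and the last conditions agree. It is usually tested one family at a time, by sharpening obstructions until every knot that survives has a visible ribbon disk.

The main successes of this program concern arborescent knots, and rest on Donaldson's theorem applied to the double branched cover. Lisca settled 2-bridge knots \cite{Lisca}, Greene and Jabuka the 3-stranded pretzel knots with odd parameters \cite{GJ}, and Lecuona a large family of Montesinos knots with three tangles \cite{LecM}. None of these knots has an essential Conway sphere. Once such spheres appear, so do mutants, which the double cover cannot tell apart. For this reason the results of Lecuona \cite{LecP} and Bryant \cite{Bryant} on longer pretzel knots are stated up to mutation. So is Lecuona and Wand's classification of fibered ribbon pretzel knots \cite{LW}, whose exceptional cases were recently removed by Saurabh \cite{Saurabh}.

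The difference matters, because a mutant of a ribbon knot need not be slice. Mutants have been separated in concordance by Kirk and Livingston \cite{KL} and by Herald, Kirk and Livingston \cite{HKL}; Miller treated infinitely many 4-stranded pretzel knots \cite{Miller}, and Aceto, Kim, Park and Ray treated pretzel links \cite{AKPR}. As is pointed out in \cite{LW}, the twisted Alexander polynomial computations which do this for pretzel knots are hard to carry out in families. In this article we give a method which applies to trees of every shape, with weights of either sign, provided that the weights are large.

We need a few conventions, which are made precise in Section~\ref{s:background}. A \emph{pattern} on a forest $T$ is an oriented surface $F$ with connected boundary, built from one annulus, with core $a_v$, for each vertex $v$ and one plumbing for each edge. Given integers $n_v$, we embed $F$ in $S^3$ by plumbing unknotted annuli with $n_v$ full twists, and call its boundary $K(F,n)$. For nonzero weights these are the \emph{special arborescent knots} of \cite{Sakuma} and their connected sums. Different patterns on one weighted tree give mutant knots with the same Seifert form. Deleting an edge $uw$ leaves a \emph{branch} at $u$, namely the subtree containing $w$, and the arc of $a_u$ which crosses its surface is its \emph{stem}. A \emph{mirror map} between two subtrees is an orientation reversing homeomorphism of their surfaces which takes cores to cores and changes the sign of every weight.

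Our main theorem is the following.

\begin{thm}\label{t:main}
For every $g$ there is a number $N(g)$ with the following property. Let $F$ be a pattern on a forest with at most $2g$ vertices, and suppose that $|n_v|\geq N(g)$ for all $v$. Then $K(F,n)$ is topologically slice if and only if it is ribbon. This happens exactly when the forest can be erased by a sequence of the following cancellations:
\begin{enumerate}[label=\emph{(C\arabic*)}]
\item delete two branches at a vertex $u$ which are consecutive along $a_u$, and are related by a mirror map taking stem to stem and reversing the direction of $a_u$;
\item delete two components which are related by a mirror map;
\item delete a component with an edge $vv'$ whose two branches are related by a mirror map taking stem to stem, except that $n_v+n_{v'}=\pm1$ instead of $0$.
\end{enumerate}
\end{thm}

Applying the theorem to a forest with two components gives a concordance classification.

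\begin{cor}\label{c:conc}
Consider two weighted patterns on trees with at most $2g$ vertices each, whose weights are at least $N(2g)$ in absolute value, and neither of which admits a cancellation. Their knots are topologically concordant if and only if the weighted patterns are isomorphic. In particular, they are concordant only if they are isotopic.
\end{cor}

To see the role of the order, take a star with central weight $m$ and four legs with weights $(p,q)$, $(-p,-q)$, $(r)$ and $(1-m,-r)$. With the legs in this cyclic order we get a Montesinos knot which is ribbon, by (C1) followed by (C3). Interchanging the second and third legs gives a mutant which is not even topologically slice, as soon as all the weights are large and $|q|\neq|r|$.

The theorem has two limitations. The number $N(g)$ depends on $g$, and we do not estimate it; in particular the fibered members of the family, whose weights are all $\pm1$, are not covered. We also do not treat bands with an odd number of half twists.

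The proof has three steps. First, the Casson--Gordon signatures of $K(F,n)$ grow linearly with the weights, as in the original work on twist knots \cite{CG1,CG2}. Together with a determinant count, this forces the vertices of a slice knot to come in pairs of opposite, or almost opposite, weight. Second, the characters to which the obstruction applies become dense in a torus as the weights grow. In the limit the weights disappear, and what is left is a condition on the rotation numbers of certain isometries of the twisted homology of a surface. Third, we test this condition on products of a few transvections, where it says that certain chords do not cross.

Section~\ref{s:background} describes the knots and their ribbon disks. Section~\ref{s:tools} sets up the signature obstruction, and Section~\ref{s:proofs} carries out the three steps.

\section{Arborescent knots: plumbings and ribbon disks}\label{s:background}

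Let $T$ be a finite forest. Take an oriented annulus with core $a_v$ for each vertex, plumb two annuli along a square for each edge, using disjoint squares, and form the boundary connected sum $F$ of the resulting surfaces. Thus $a_v$ and $a_w$ cross once if $v$ and $w$ are adjacent, and are otherwise disjoint. The boundary of $F$ is connected exactly when $T$ has a perfect matching, and we then call $F$, with its cores, a \emph{pattern}. If $T$ has $2g$ vertices, capping off $F$ gives a closed surface $\Sigma$ of genus $g$, and the cores form a basis of $H_1(\Sigma)$.

Once the cores are oriented, the surface of each component of $T$ is determined by the signs $a_v\cdot a_w$ and the cyclic order of the crossings along each core. This is all the information we use, so there are finitely many patterns of each genus. Reversing the orientation of $F$ and changing the signs of the weights replaces $K=K(F,n)$ by its concordance inverse $-K$. We refer to \cite{Gabai,Sakuma} for background.

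We will work with a surgery description of $K$. An unknotted annulus with $n$ full twists is obtained from a page of the trivial open book of $S^1\times S^2$ by integral surgery on the core of another page. Taking Murasugi sums, $(S^3,K)$ is obtained from the open book $(F,\mathrm{id})$ by surgery on the curves $a_v$, placed on distinct pages. We fix the sign convention for the weights so that the surgery slope is $n_v\mu_v+a_v$, where $\mu_v$ is the meridian. The order of the pages records on which side each plumbing is performed. It does not affect $K$: on a forest, any two orders are related by cyclic rotations and exchanges of consecutive nonadjacent vertices.

Choose a two-colouring $|v|\in\{0,1\}$ of $T$. The zero surgery $M$ of $K$ is then obtained from $\Sigma\times\R/\Z$ by surgery on the curves $a_v\times\{|v|/2\}$. Let $\widetilde M$ be its infinite cyclic cover, with deck transformation $t$, and let $A=H_1(\widetilde M)$. Let $b_v\in H_1(\Sigma)$ be defined by $b_v\cdot a_w=\delta_{vw}$, and let $x_v\in A$ be its class at level $-1/4$. Then $\mu_v=(t-1)x_v$, and $A$ is presented by the generators $x_v$ and the relations
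\begin{equation}\label{e:pres}
n_v(t-1)x_v+t^{|v|}\sum_w(a_v\cdot a_w)\,x_w=0.
\end{equation}
As for every knot, $t-1$ is invertible on $A$.

We end this section with the easy direction of Theorem~\ref{t:main}, which is a form of the symmetric union construction.

\begin{prop}\label{p:ribbon}
If the forest can be erased by cancellations, then $K(F,n)$ is ribbon.
\end{prop}

\begin{proof}
The double of a 2-string tangle $X$ is a two-component ribbon link, bounding $X\times[0,1]$. It suffices to show that a knot is ribbon whenever the knot $K_0$ obtained from it by one cancellation is ribbon.

In (C1), plumb corresponding annuli of the two branches from the same side. The branches then insert into the band $u$ a tangle $X$ followed by its reflection in a plane perpendicular to the band. Two band moves, one beside each edge of the band, turn $K$ into the split union of $K_0$ and the double of $X$. So $K$ is a fusion of a ribbon link. In (C2) we delete a summand of the form $J\#{-J}$.

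In (C3) we must show that the deleted summand is ribbon. The plumbing sphere of the edge $vv'$ splits it into two tangles. Move the extra full twist of the band $v'$ into the gluing map. The mirror map then identifies the second tangle with the mirror image of the first, $X$, with its strings reversed. Hence the summand is obtained by regluing the double of $X$ by a mapping class $h$ of the four-punctured sphere which preserves the set of two incoming ends.

On slopes, in the basis given by the directions across and along the band, the mirror map acts by $\mathrm{diag}(1,-1)$, the plumbing interchanges the two basis vectors, and the twist is a shear by $\pm2$. So the image of $h$ in $PSL_2(\Z)$ is conjugate to $\left(\begin{smallmatrix}0&-1\\1&\pm2\end{smallmatrix}\right)$, and hence to $\left(\begin{smallmatrix}1&\pm1\\0&1\end{smallmatrix}\right)$. Of the four mapping classes with this image, two are half twists and two permute the punctures cyclically. Therefore $h$ is a half twist, and the summand is a fusion of the double of $X$ along one band.
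\end{proof}

\section{Signatures, rotation numbers and the slice obstruction}\label{s:tools}

\subsection{Rho invariants.}
A \emph{character} is a homomorphism to $U(1)$. For a closed oriented 3-manifold $Y$ and a character $\chi$ of $H_1(Y)$, let $\rho(Y,\chi)$ be the invariant of Atiyah, Patodi and Singer \cite{APS}. We use the following standard properties; see also \cite{CG1,Levine}.
\begin{enumerate}[label=(R\arabic*)]
\item If $Y=\partial W$ and $\chi$ extends to a character of finite order on $W$, then $\rho(Y,\chi)=\sigma(W;\chi)-\sigma(W)$. The 4-manifold $W$ may be topological.
\item If $\chi'$ is close enough to $\chi$, then $|\rho(Y,\chi')-\rho(Y,\chi)|\leq\dim H_*(Y;\chi)+1$. By compactness, $\rho(Y,\cdot)$ is bounded for each fixed $Y$.
\item If $Y'\to Y$ is a finite cyclic cover, then $\rho(Y',\chi)=\sum_\omega\big(\rho(Y,\chi\omega)-\rho(Y,\omega)\big)$, where $\omega$ runs over the characters of the deck group.
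\end{enumerate}
We also need a coarse form of the surgery formula of Casson and Gordon. Put $B(e^{2\pi i\theta})=\theta(1-\theta)$ for $0\leq\theta<1$.

\begin{lem}\label{l:surgery}
Let $Y$ be obtained by surgery with integer framings $f_j$ on a link in $S^3$ with meridians $\mu_j$, and let $\chi$ have finite order. Then $\rho(Y,\chi)-2\sum_jf_jB(\chi(\mu_j))$ is bounded in terms of the unframed link alone.
\end{lem}

\begin{proof}
Let $m$ be the order of $\chi$ and write $\chi(\mu_j)=e^{2\pi i\theta_j}$. In the trace $W$ of the surgery, cap off fixed Seifert surfaces of the components, pushed into general position in $B^4$, with the cores of the handles. Make $W$ an orbifold with cone angle $2\pi/m$ along the surfaces with $\theta_j\neq0$. Then $\chi$ defines a flat line bundle on $W$. Cap off a multiple of $(Y,\chi)$ and apply the orbifold signature theorem \cite{Kawasaki}. The usual cosecant and cotangent sums give
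\[
\sigma(W;\chi)-\sigma(W)=\rho(Y,\chi)-2\sum_jf_j\theta_j(1-\theta_j)+\sum\pm(1-2\theta_i)(1-2\theta_j),
\]
where the last sum is over the intersection points of these surfaces. By Mayer--Vietoris, the twisted and untwisted Betti numbers of $W$ are bounded independently of $\chi$ and of the framings.
\end{proof}

\subsection{Rotation numbers.}
Let $U$ be an isometry of a nondegenerate Hermitian space $V$ of signature zero. Its \emph{rotation number} is
\[
\beta(U)=\sum_{\alpha}\alpha\,\mathrm{sign}(V_\alpha)\in\R/2\pi\Z,
\]
where $V_\alpha$ is the generalized eigenspace of $e^{i\alpha}$. This is the symplectic rotation number of the underlying real map. It is continuous in $U$, does not change when $U$ is multiplied by a unit scalar, and vanishes if $U$ preserves a Lagrangian. It is also the homogenization of the Maslov triple index \cite{BG,GR}: for every Lagrangian $L$,
\begin{equation}\label{e:maslov}
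\lim_{r\to\infty}\frac1r\sum_{j=1}^r\mathrm{Mas}(L,UL,U^jL)\equiv\pm\frac{\beta(U)}{\pi}\pmod{\tfrac12\Z}.
\end{equation}
We will apply this to $V_\chi=H_1(\Sigma;\chi)$, with $i$ times its intersection form. These spaces form a vector bundle over the nontrivial characters of $H_1(\Sigma)$.

\subsection{The slice obstruction.}
Write $M_l$ for the $l$-fold cyclic cover of $M$, and $M[0,l]$ for the part of $\widetilde M$ between $\Sigma$, placed at level $-1/4$, and $t^l\Sigma$. A character of $H=A/(t^k-1)A$ defines a character on $\widetilde M$. It also defines one on $M_k$, trivial on the lifted meridian, and hence on every $M_{rk}$.

The Casson--Gordon theorem concerns characters of prime power order, and there are too few of these for our purposes. The next statement allows all orders, at the price of averaging over covers. Averages of this kind go back to \cite{CG2} and underlie the $L^2$-signatures of \cite{COT}. The approximation by characters of prime power order is in the spirit of \cite{Levine,Friedl}.

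\begin{prop}\label{p:obstruction}
Let $K$ be topologically slice and let $k$ be a power of $2$. There is a quotient module $Q$ of $H=A/(t^k-1)A$, with $|Q|^2=|H|$, all of whose characters $\chi$ have the following properties.
\begin{enumerate}
\item We have $|\rho(M_{rk},\chi)|\leq\dim H_*(M[0,rk];\chi)+C$, with $C$ independent of $r$.
\item Suppose that $M[0,k]$ is a homology cylinder both over $\C$ and with coefficients twisted by $\chi$. Then the isometry $U_\chi$ of $V_\chi$ which it induces has $\beta(U_\chi)\in\frac\pi2\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ be the exterior of a slice disk, so that $\partial X=M$. Let $A_X$ be $H_1(\widetilde X)$ modulo its $\Z$-torsion, let $P$ be the kernel of $A\to A_X$, and put $Q=A/(P+(t^k-1)A)$. It is well known that $P$ is a metabolizer of the Blanchfield form, so its image in $H$ is isotropic for the linking form; see \cite{Gilmer,Friedl}. The module $A/P$ has no $\Z$-torsion, and its order $f$ satisfies $f(t)f(t^{-1})\doteq\Delta_K(t)$. Hence $|Q|=\prod_{\zeta^k=1}|f(\zeta)|=|H|^{1/2}$, and the image of $P$ is a metabolizer of $H$.

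(1) Extend $\chi$ to a character of $A_X$; the extension need not be periodic. By transversality \cite{FQ}, $\Sigma$ bounds a 3-manifold $Z\subset X$ dual to the generator of $H^1(X)$. For $l=rk$, let $X[0,l]\subset\widetilde X$ be the region between $Z$ and $t^lZ$, and let $Y_l$ be its boundary. In this proof, $O(1)$ means bounded independently of $r$.

Since $H_*(\widetilde X;\F_2)$ is finite dimensional \cite{Milnor}, Mayer--Vietoris gives $\dim H_2(X[0,l];\F_2)=O(1)$. If $\chi'$ is a character of $X[0,l]$ of $2$-power order, its twisted chain complex reduces, modulo the prime above $2$, to the untwisted complex over $\F_2$. So $\dim H_2(X[0,l];\chi')=O(1)$, and $\rho(Y_l,\chi')=O(1)$ by (R1). As $A_X$ is torsion free, $\chi$ lies in the identity component of the character group of $H_1(X[0,l])$, and is therefore a limit of such $\chi'$. By (R2),
\[
|\rho(Y_l,\chi)|\leq\dim H_*(M[0,l];\chi)+O(1).
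\]
Attaching $\Sigma\times[0,1]^2$ along the two copies of $\Sigma$ in $Y_l$ gives a cobordism from $Y_l$ to the disjoint union of $M_l$ and the double of $Z$. The character extends over it, and its twisted and untwisted signatures are $O(1)$. The rho invariants of the double of $Z$ are bounded by (R2). This proves (1).

(2) Let $m$ be the order of $\chi$. Since $\chi$ is given by linking with an element of a metabolizer, it has self-linking zero. Thus $M_k$ represents zero in $\Omega_3(\Z/m\times\Z)\cong\Z/m$. Take a null-bordism $W$ and cut it along a 3-manifold bounded by $\Sigma$ and dual to the map to $\Z$. This 3-manifold determines a Lagrangian $L\subset V_\chi$. By Wall's formula \cite{Wall}, the $r$-fold cyclic cover of $W$ has twisted signature
\[
r\sigma_0\pm\sum_{j=1}^r\mathrm{Mas}(L,U_\chi L,U_\chi^jL)+O(1)
\]
for an integer $\sigma_0$. The same holds without twisting. The untwisted isometry preserves the Lagrangian $P\otimes\C$, so its rotation number is zero. By (R1) and \eqref{e:maslov}, the limit of $\rho(M_{rk},\chi)/r$ is congruent to $\pm\beta(U_\chi)/\pi$ modulo $\frac12\Z$. By (1), this limit is zero.
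\end{proof}

\section{Proofs}\label{s:proofs}

Fix a pattern $F$ of genus $g$; since there are finitely many, it is enough to find a constant for this one. Throughout, $K=K(F,n)$ is topologically slice and $N=\min|n_v|$. We first pair up the vertices, then extract a condition on the pairing which does not involve the weights, and finally use it to determine the order of the plumbings.

\subsection{Pairing up the vertices.}\label{ss:pairing}
Let $k\geq8$ be a power of $2$, to be chosen later, and let $Q$ be given by Proposition~\ref{p:obstruction}. Both $H$ and $Q$ are modules over $\cO=\Z[t]/(1+t+\dots+t^{k-1})$. In this subsection all implied constants depend only on $F$ and $k$.

\begin{prop}\label{p:pairing}
Suppose that $N$ is large enough in terms of $F$ and $k$. Then the vertices can be divided into $g$ pairs $I=\{v,v'\}$, and the cores can be oriented, so that in $Q$ we have $x_v=t^{e_v}y_I$ and $x_{v'}=-t^{e_{v'}}y_I$ for some $y_I\in Q$ and some integers $e_v,e_{v'}$. Writing $h_v=|v|/2-e_v$ modulo $k$, the following hold.
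\begin{enumerate}[label=\emph{(P\arabic*)}]
\item We have $n_v+n_{v'}=\pm1$ if $v$ and $v'$ are adjacent, and $n_v+n_{v'}=0$ otherwise.
\item We have $(a_v-a_{v'})\cdot(a_w-a_{w'})=0$ for all $v$ and $w$.
\item For distinct pairs $I$ and $J$, the difference $h_v-h_w$ is the same for all edges $vw$ with $v\in I$ and $w\in J$. If $v$ and $v'$ are adjacent, then $h_v-h_{v'}=\pm1/2$.
\item Through the generators $y_I$, the characters of $Q$ form an $O(1/N)$-dense subset of the torus $\mathrm{Hom}(\cO^g,U(1))$.
\end{enumerate}
\end{prop}

\begin{proof}
The manifold $M_k$ is integral surgery on a link in $S^3$ which depends only on $F$ and $k$. It consists of a fixed framed link for $\Sigma\times S^1$ and the $k$ lifts of each $a_v$, whose framings are $n_v+O(1)$ up to a common sign. Moreover $\dim H_*(M[0,rk];\chi)=O(r)$. Combine Proposition~\ref{p:obstruction}(1) with (R3) and Lemma~\ref{l:surgery}, divide by $r$, and let $r\to\infty$. For every character $\chi$ of $Q$ we get
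\[
\sum_v\sum_{j=0}^{k-1}n_vB\big(\chi(t^j\mu_v)\big)=O(1).
\]
The Fourier series $\pi^2B(z)=\sum_{m\geq1}m^{-2}(1-\mathrm{Re}\,z^m)$ can be inverted using the M\"obius function $\mathrm{M\ddot ob}$, giving $1-\mathrm{Re}\,z=\pi^2\sum_{m\geq1}\mathrm{M\ddot ob}(m)m^{-2}B(z^m)$. Applying the estimate to all powers of $\chi$, we obtain
\[
\sum_{v,j}n_v\big(1-\mathrm{Re}\,\chi(t^j\mu_v)\big)=O(1).
\]
Among the vertices with $x_v\neq0$ in $Q$, call $v$ and $w$ equivalent if $x_w=\pm t^jx_v$ for some $j$. Since $t-1$ is invertible, this is the same as $\mu_w=\pm t^j\mu_v$. Taking the Fourier coefficient of the last estimate at $\mu_v\in Q$ shows that the weights in each class add up to $O(1)$. In particular, for large $N$ every class has at least two members.

We now count. Consider $p$ relations on $\cO^p$, the $i$-th being $m_i(t-1)y_i$ plus terms with bounded coefficients, where $|m_i|\geq N$. Since $t-1$ is invertible on $\cO\otimes\Q$, the integer matrix $\cM$ of these relations satisfies
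\begin{equation}\label{e:dominant}
|\det\cM|\asymp\prod_i|m_i|^{k-1},\qquad\|\cM^{-1}\|=O(1/N).
\end{equation}
Applied to \eqref{e:pres}, this gives $|Q|^2=|H|\asymp\prod_v|n_v|^{k-1}$.

Suppose there are $p$ classes. In each class $I$ choose a vertex $v_I$ with $|n_{v_I}|$ minimal, put $y_I=x_{v_I}$, and write $x_v=u_vy_I$ with $u_v=\pm t^{e_v}$ for $v\in I$. Substitute these expressions, and zero for the remaining generators, into the relation \eqref{e:pres} of $v$, and divide by $u_v$. Call the result $E_v\in\cO^p$. Then $Q$ is a quotient of the module $Q'$ presented by the $p$ relations $E_{v_I}$, whose matrix we call $\cM$. By \eqref{e:dominant},
\[
N^{2g-2p}\prod_I|n_{v_I}|^2\leq\prod_v|n_v|=O\Big(\prod_I|n_{v_I}|^2\Big).
\]
For large $N$ this forces $p=g$, so the classes are pairs and contain every vertex. It also shows that the kernel of $Q'\to Q$ has bounded order $d$. The characters of $Q'$ are $O(1/N)$-dense by \eqref{e:dominant}, and their $d$-th powers are characters of $Q$. This proves (P4). Reversing $a_v$ changes the sign of $x_v$, so we may arrange that $u_v$ and $u_{v'}$ have opposite signs.

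The vector $E_v+E_{v'}$ has bounded coefficients and vanishes in $Q$. So $d(E_v+E_{v'})\cM^{-1}$ is an integer vector of size $O(1/N)$, and hence $E_v+E_{v'}=0$ in $\cO^g$ for large $N$. Each coordinate of this vector is a sum of fewer than $k$ monomials, so it already vanishes in $\Z[t]/(t^k-1)$. For $J\neq I$, the coordinate of $y_J$ is
\[
\sum_{v\in I,\,w\in J}\pm(a_v\cdot a_w)\,t^{h_v-h_w+1/2},
\]
where the sign is the product of those of $u_v$ and $u_w$. Setting $t=1$ gives (P2). As $T$ is a forest, the sum has at most three nonzero terms. So it has none, or two with the same exponent. The coordinate of $y_I$ is $(n_v+n_{v'})(t-1)$ if $v$ and $v'$ are not adjacent. If they are, it is
\[
(n_v+n_{v'})(t-1)\pm(t^{1/2+h}-t^{1/2-h}),\qquad h=h_v-h_{v'}.
\]
Here $2h$ is odd and $k$ is even, so the last two monomials are distinct. This gives (P1) and (P3).
\end{proof}

We record how such a pairing sits in the forest. Call a pair of adjacent vertices a \emph{fold}. By (P2), two distinct pairs are joined by no edge or by two. Two such edges are either \emph{parallel}, of the form $vw$ and $v'w'$, or a \emph{fork} from $v$, of the form $vw$ and $vw'$. In these two cases (P2) reads, respectively,
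\begin{equation}\label{e:signs}
a_{v'}\cdot a_{w'}=-a_v\cdot a_w,\qquad a_v\cdot a_{w'}=a_v\cdot a_w.
\end{equation}
The involution $v\mapsto v'$ acts on the spanning subforest of parallel edges without fixing a vertex or inverting an edge. It therefore exchanges the components of this subforest in twos. We call such a union $R\sqcup R'$ a \emph{cluster}.

A fold in a cluster, or a fork arriving at it, connects $R$ to $R'$. Since $T$ has no cycles, each cluster is connected in this way at most once, and the forks form no directed cycle of clusters. So the graph whose vertices are the pairs is a forest. Each of its components descends, through forks, from a single root cluster. The root cluster either contains one fold, or is \emph{free}, meaning that $R$ and $R'$ lie in different components of $T$.

The lift of $a_v$ whose meridian is $\pm t^j(t-1)y_I$ lies at level $j+h_v$. By (P3), the lag $h_{v'}-h_v$ is constant for $v\in R$. It is $0$ if a fork arrives at the cluster and $\pm1/2$ if the cluster contains a fold. For a free cluster we make it $0$ by sliding all the surgery curves of the component containing $R'$ in the circle direction, which is an isotopy. From now on, all lags lie in $\{0,\pm1/2\}$.

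\subsection{Twisting characters.}
To \emph{twist} a character $\chi$ of $H_1(\Sigma)$ along an oriented curve $a$ by $\xi\in U(1)$ is to replace it by $\chi'(b)=\chi(b)\xi^{b\cdot a}$, that is, to reglue its flat bundle along $a$. We call the twist \emph{regular} if $\chi(a)\neq1$. In that case a neighbourhood of $a$ is acyclic, and we get an isometry
\[
V_\chi\cong H_1(\Sigma\setminus a;\chi)\cong V_{\chi'}.
\]
On chains, each crossing of a cycle with $a$ acquires a boundary under the regluing. The isometry repairs it by inserting a copy of $a$, with coefficient a unit multiple of $(\xi-1)/(\chi(a)-1)$. This formula has two consequences.
\begin{itemize}
\item If $\xi=\chi(a)^{\pm1}$, the isometry is the one induced by a Dehn twist along $a$.
\item Let $\chi$ tend to a nontrivial character with $\chi(a)=1$, and take $\xi=\chi(a)^s$ for a fixed real $s$, using the principal branch. Then the isometry tends to the transvection $D_a^s(x)=x\pm s(x\cdot a)a$, where the sign is universal.
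\end{itemize}
Here a curve on which $\chi$ is trivial is regarded as a class in $V_\chi$, by choosing a flat section of unit length.

By a \emph{pairing} we now mean a division of the vertices into ordered pairs $(v,v')$, with orientations of the cores, satisfying (P2). There are finitely many. In the pairing of Proposition~\ref{p:pairing} we order each fold so that $h_{v'}=h_v+1/2$. The classes $a_v-a_{v'}$ span a Lagrangian summand $L\subset H_1(\Sigma)$. Let $\cE$ be the torus of characters which are trivial on $L$; the values $\chi(a_v)$, one for each pair, are coordinates on it. To \emph{twist the pair} $(v,v')$ by $\xi$ is to twist along $a_v$ by $\xi$, and then along $a_{v'}$ by $\xi^{-1}$. This preserves $\cE$.

\begin{de}
A \emph{loop} consists of a character $\chi\in\cE$ and a finite sequence of twists of pairs, such that for each pair the product of the parameters is $1$. If all the twists involved are regular, we call the loop \emph{regular}, and the composite isometry $U$ of $V_\chi$ its \emph{holonomy}. The pairing is \emph{balanced} if $\beta(U)\in\frac\pi2\Z$ for every regular loop.
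\end{de}

\begin{prop}\label{p:balanced}
There is a $k$, depending only on $F$, such that for large $N$ the pairing of Proposition~\ref{p:pairing} is balanced.
\end{prop}

\begin{proof}
For each of the finitely many unbalanced pairings, fix a regular loop with $\beta(U)\notin\frac\pi2\Z$. This condition is open. After perturbing the initial character we may assume that, at every stage of the loop, the character is nontrivial on every core, whichever curve of a pair is twisted first.

Suppose that the pairing of $K$ is one of these. A point of $\mathrm{Hom}(\cO^g,U(1))$ assigns a value to each $t^jx_v$. It thus defines a character on the exterior of the lifted surgery curves in $M[0,k]$. Reading this character level by level, we see a closed sequence of twists along cores, whose parameters are the values on the meridians. Where all these twists are regular, the composite isometry depends continuously on the point.

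We claim that for large $k$ some point reproduces a small perturbation of the chosen loop. If the $i$-th step of the loop twists the pair $(v,v')$, perform it at the levels $j+h_v$ and $j+h_{v'}$, where $j+h_v\in[3i,3i+1)$. Give all other meridians the value $1$. As the lags lie in $\{0,\pm1/2\}$, the steps occur in the right order. The only further condition for obtaining a point of the torus is that $(1+t+\dots+t^{k-1})y_I$ have value $1$ for each $I$. This condition reads $\chi(b_v)^k=\eta_I$, where $\chi$ is the initial character and $\eta_I$ does not depend on $\chi$. The numbers $\chi(b_v)=\chi(b_{v'})^{-1}$ are also coordinates on $\cE$, so the condition can be met by moving $\chi$ by $O(1/k)$. This proves the claim, with one value of $k$ for all the chosen loops.

With $k$ fixed there are finitely many possibilities for the exponents $e_v$ modulo $k$. For each of them we have found an open subset of the torus on which all twists are regular and $\beta\notin\frac\pi2\Z$. By (P4), for large $N$ this subset contains a character of $Q$. The surgery solid tori are acyclic for this character, so $M[0,k]$ is a twisted homology cylinder which induces the composite isometry. It is also a homology cylinder over $\C$, because no weight is zero. This contradicts Proposition~\ref{p:obstruction}(2).
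\end{proof}

\subsection{The order of the plumbings.}
Fix a balanced pairing. We assume $g\geq2$, since for $g=1$ property (P1) already gives the cancellation (C3).

Let $\chi\in\cE$ be nontrivial. Consider a family of loops, one starting at each $\chi'\in\cE$ near $\chi$, with a fixed sequence of pairs and with parameters depending continuously on $\chi'$. Suppose that these loops are regular for an open dense set of $\chi'$, and that their holonomies tend to $U$ as $\chi'\to\chi$. We then say that $U$ is \emph{attainable} at $\chi$. Attainable isometries have $\beta\in\frac\pi2\Z$, and products of attainable isometries are attainable.

If $(v,v')$ is not a fold, twisting it by $\xi^{-1}$ undoes twisting it by $\xi$. So attainability is preserved under conjugation by a regular twist of such a pair. Taking $\xi=\chi'(a_v)^{\pm1}$, we see that it is also preserved by the group $\Gamma$ generated by the \emph{paired Dehn twists}. These consist of a Dehn twist along $a_v$ and the opposite twist along $a_{v'}$, where $(v,v')$ is not a fold.

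For a fold $(v,v')$, let $d$ be the simple closed curve obtained by smoothing the crossing of $a_v$ with $-a_{v'}$. A \emph{probe} $(c,c')$ is the image, under an element of $\Gamma$, either of $(a_v,a_{v'})$ for a pair in a free cluster, or of $(d,\emptyset)$ for a fold. We put $D_\emptyset^s=\mathrm{id}$ and $\cE_c=\{\chi\in\cE:\chi(c)=1\}$.

\begin{lem}\label{l:probe}
For every probe there are a nonempty open subset of $\cE_c$ and a number $s_0\neq0$ such that $D_c^sD_{c'}^{-s}$ is attainable at every point of the subset, for all $s$ between $0$ and $s_0$.
\end{lem}

\begin{proof}
By $\Gamma$-invariance it suffices to treat the two basic probes. Let $v$ lie in a free cluster. As $a_v\notin L$, we have $a_v\cdot(a_w-a_{w'})\neq0$ for some pair, and by \eqref{e:signs} this pair is joined to $\{v,v'\}$ by parallel edges. Suppose that $\chi(a_v)=1$ and $\chi(a_w)\neq1$. Starting at $\chi'$, twist $(v,v')$ by $\xi=\chi'(a_v)^s$, twist $(w,w')$ by $-1$, twist $(v,v')$ by $\xi^{-1}$, and twist $(w,w')$ by $-1$. During the third step the value on $a_v$ is close to $-1$ and $\xi$ is close to $1$, so this step tends to the identity. The second and fourth steps then cancel, and the holonomy tends to $D_{a_v}^sD_{a_{v'}}^{-s}$.

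Now let $(v,v')$ be a fold and suppose that $z=\chi(a_v)$ is close to, but different from, $1$. For $0\leq u\leq1/2$, twisting the pair by $z^u$ and then by $z^{-u}$ is a regular loop. Its holonomy changes each cycle by a cycle in the punctured torus which is a neighbourhood of $a_v\cup a_{v'}$. The twisted homology of this torus is spanned by $d$. An isometry of the form $x\mapsto x+\ell(x)d$ is a transvection, so the holonomy is $D_d^s$ for some real $s=s(\chi,u)$.

Take $u=1/2$ and let $\chi$ tend to a nontrivial character with $z=1$. The holonomy tends to a product of four nontrivial transvections, alternately along $a_v$ and $a_{v'}$. On the plane spanned by these classes it is a product of four nontrivial elementary matrices, alternately upper and lower triangular. Such a product is not the identity: the product of the first two factors and the inverse of the product of the last two have different diagonals. So on some open set of characters we have $d\neq0$ in $V_\chi$, and $s(\chi,1/2)$ is of one sign and bounded away from zero. Since $s(\chi,0)=0$, the intermediate value theorem finishes the proof.
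\end{proof}

A set of pairs \emph{cuts} a probe $(c,c')$ if their cores are pairwise disjoint, each of these cores crosses $c\cup c'$ exactly once, and the class of $c$ in $H_1(\Sigma)/L$ does not involve these pairs. A \emph{chord} is either one of these pairs with both of its cores crossing $c$, or two of these pairs, each with one core crossing $c$ and the other crossing $c'$. Thus a chord marks two points on $c$, and either two points or none on $c'$.

\begin{lem}\label{l:chords}
Two chords with no pair in common interlace on $c$ if and only if they interlace on $c'$.
\end{lem}

\begin{proof}
We may assume that the cutting set consists of the pairs in the two chords. Let $w_1,\dots,w_m$ be the cores of this set which cross $c$, in their order along $c$, reoriented so that $c\cdot w_j=1$. Choose $\chi$ in the open set of Lemma~\ref{l:probe} with all $z_j=\chi(w_j)$ different from $1$. Twist the cutting pairs by parameters close to $1$. Write $\xi_j$ for the parameter along $w_j$, put $\Xi_j=\xi_1\cdots\xi_j$, and require that $\Xi_m=\Xi_0=1$. The new character still lies in the open set, so $c$ and $c'$ define classes for it. Transport them back to classes $\hat c,\hat c'\in V_\chi$.

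The class $\hat c$ is represented by the arcs of $c$, the one after $w_j$ having coefficient $\Xi_j$, together with the multiples of the loops $w_j$ which close up this chain. Intersecting with a parallel copy of $c$ gives $|\hat c\cdot c|=|G|$, where
\[
G=\sum_{j=1}^m\frac{\Xi_j-\Xi_{j-1}}{z_j-1}.
\]
Inverting all the $z_j$, or all the $\xi_j$, does not change $|G|$, so the conventions for holonomy do not matter. In the same way $|\hat c'\cdot c'|=|G'|$, where $G'$ is the corresponding sum along $c'$. Since $c-c'\in L$ when $c'\neq\emptyset$, a pair which contributes $(z_j,\xi_j)$ on $c$ and also crosses $c'$ contributes $(z_j^{-1},\xi_j)$ there. A pair which crosses $c$ twice contributes $(z_j,\xi_j)$ and $(z_j,\xi_j^{-1})$.

The classes $c,\hat c$ are orthogonal to $c',\hat c'$, as their supports are disjoint. If $G\neq0$, then on the plane spanned by $c$ and $\hat c$ the map $D_c^sD_{\hat c}^s$ is a real matrix of determinant $1$ and trace $2-s^2|G|^2$. If $G=0$, it is unipotent. So for small $s$ the attainable isometry $D_c^sD_{c'}^{-s}D_{\hat c}^sD_{\hat c'}^{-s}$ has rotation number
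\[
\pm4\big(\arcsin(s|G|/2)-\arcsin(s|G'|/2)\big).
\]
This is small and lies in $\frac\pi2\Z$, so $|G|=|G'|$.

The values of $\chi$ on the cutting pairs range over an open set. Both $|G|^2$ and $|G'|^2$ are polynomials in the cotangents of half their arguments. Hence the identity $|G|=|G'|$ holds for all values different from $1$. Now give the two points of the first chord on $c$ the data $(z,\xi^{\pm1})$, and those of the second the data $(\tilde z,\tilde\xi^{\pm1})$. If the chords interlace on $c$, then
\[
|G|=\Big|\frac1{z-1}-\frac1{\tilde z-1}\Big|\,|1-\xi|\,|1-\tilde\xi|,
\]
and otherwise $G=0$. The same holds for $G'$ on $c'$, and the lemma follows.
\end{proof}

\begin{prop}\label{p:order}
If a weighted pattern has a balanced pairing satisfying \emph{(P1)}, then its forest can be erased by cancellations.
\end{prop}

\begin{proof}
We use repeatedly that, if a curve crosses $a_v$ once, a Dehn twist along $a_v$ inserts into it one circuit of $a_v$, starting at the crossing.

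\emph{Pairs outside the free clusters.} Let $I=\{v,v'\}$ be such a pair. Each of $a_v$ and $a_{v'}$ has a distinguished crossing. It is their common crossing if $I$ is a fold, and otherwise it is the crossing which leads towards the fold or the free cluster from which $I$ descends. All other crossings are with the children of $I$ in the forest of pairs. List the children met along $a_v$, and then those met along $-a_{v'}$, starting each time from the distinguished crossing. Each child occurs twice in the list. We claim that no two children interlace.

If $I$ descends from a fold, start with the probe $(d,\emptyset)$. If it descends from a free cluster through a fork from $u$, start with $(a_u,a_{u'})$, in this order; Lemma~\ref{l:probe} holds for either order. Follow the path to $I$ in the forest of pairs, applying the paired Dehn twist of each new pair in turn. At each step, the curve $c$ crosses the two cores of the next pair once each, with the same sign by (P2). So the twist makes it run around them in opposite directions, and does not change $c'$. In the end the children of $I$ cut the probe, and $c$ meets them in the order of the list. None of them meets $c'$, so the claim follows from Lemma~\ref{l:chords}.

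The claim has two consequences. The children joined to $I$ by parallel edges occur in the same order along $a_v$ and along $a_{v'}$, counted from the distinguished crossings. Also, the forks from $v$ are \emph{nested}: no two of them interlace, and each cuts off an arc of $a_v$ on which the only crossings belong to other forks from $v$. The same is true at $v'$.

\emph{Free clusters.} Let $R\sqcup R'$ be free, and let $v$ be one of its vertices. Apply Lemma~\ref{l:chords} to the probe $(a_v,a_{v'})$. It shows that a fork from $v$ neither interlaces with another fork nor separates two parallel edges. So the forks from $v$ are nested here too.

The oriented cores give $R$ and $R'$ the structure of plane trees. We claim that $v\mapsto v'$ either preserves all the cyclic orders or reverses all of them. This is clear if $R$ has at most three leaves. Otherwise, start at an interior vertex of $R$ and apply the paired Dehn twists of the other interior vertices, moving outwards. With suitable signs, this gives a probe in which $c$ runs once, positively, around the core of each interior vertex of $R$. By \eqref{e:signs}, $c'$ does the same in $R'$. The pairs of leaves cut this probe, and $c$ and $c'$ meet them in their cyclic orders around the plane trees $R$ and $R'$. By Lemma~\ref{l:chords}, two leaves separate two others around $R$ exactly when their partners do so around $R'$. Hence the two cyclic orders agree up to reversal. The cyclic order of the leaves determines the plane structure of a tree, so the claim follows.

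\emph{Cancellation.} Suppose that the branches attached by forks leaving a cluster $R\sqcup R'$ have been deleted. The correspondence $a_v\mapsto a_{v'}$ reverses all intersection signs, by \eqref{e:signs}. It preserves all cyclic orders, including the position of the distinguished crossing; for a free cluster we may first have to reverse every core of $R'$. It is therefore realized by an orientation reversing homeomorphism. By (P1), this homeomorphism changes the sign of every weight, except at a fold.

If the cluster is free, we can now apply (C2), and if it contains a fold, (C3). If it is reached by a fork from $u$, then $a_u$ crosses the two corresponding cores with the same sign, so the mirror map reverses the direction of the stem. We can then apply (C1) as soon as the two branches are consecutive. As the forks from each vertex are nested, the whole forest is erased by deleting descendants before their ancestors, and innermost forks first.
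\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For each pattern of genus at most $g$, choose $k$ and then $N$ as in Propositions~\ref{p:pairing} and~\ref{p:balanced}, and let $N(g)$ be the largest of these numbers $N$. If $K(F,n)$ is topologically slice, it has a balanced pairing satisfying (P1), and its forest can be erased by Proposition~\ref{p:order}. By Proposition~\ref{p:ribbon}, a knot whose forest can be erased is ribbon, and ribbon knots are topologically slice.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:conc}]
If the two knots $K$ and $K'$ are concordant, apply Theorem~\ref{t:main} to the two-component forest of $K\#{-K'}$. By hypothesis neither (C1) nor (C3) applies, so (C2) does. Its mirror map is an isomorphism between the two original weighted patterns. The converse is clear.
\end{proof}

\begin{thebibliography}{AKPR21}

\bibitem[AKPR21]{AKPR} P.~Aceto, M.~H. Kim, J.~Park and A.~Ray, \emph{Pretzel links, mutation, and the slice-ribbon conjecture}, Math. Res. Lett. \textbf{28} (2021).

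\bibitem[APS75]{APS} M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry. II}, Math. Proc. Cambridge Philos. Soc. \textbf{78} (1975).

\bibitem[BG92]{BG} J.~Barge and \'E.~Ghys, \emph{Cocycles d'Euler et de Maslov}, Math. Ann. \textbf{294} (1992).

\bibitem[Bry17]{Bryant} K.~Bryant, \emph{Slice implies mutant ribbon for odd 5-stranded pretzel knots}, Algebr. Geom. Topol. \textbf{17} (2017).

\bibitem[CG78]{CG1} A.~J. Casson and C.~McA. Gordon, \emph{On slice knots in dimension three}, Proc. Sympos. Pure Math. \textbf{32}, Part 2, Amer. Math. Soc., 1978.

\bibitem[CG86]{CG2} A.~J. Casson and C.~McA. Gordon, \emph{Cobordism of classical knots}, \`A la recherche de la topologie perdue, Progr. Math. \textbf{62}, Birkh\"auser, 1986.

\bibitem[COT03]{COT} T.~D. Cochran, K.~E. Orr and P.~Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. \textbf{157} (2003).

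\bibitem[FQ90]{FQ} M.~H. Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem[Fri04]{Friedl} S.~Friedl, \emph{Eta invariants as sliceness obstructions and their relation to Casson--Gordon invariants}, Algebr. Geom. Topol. \textbf{4} (2004).

\bibitem[Gab86]{Gabai} D.~Gabai, \emph{Genera of the arborescent links}, Mem. Amer. Math. Soc. \textbf{59} (1986).

\bibitem[GR16]{GR} \'E.~Ghys and A.~Ranicki, \emph{Signatures in algebra, topology and dynamics}, Ensaios Mat. \textbf{30} (2016).

\bibitem[Gil93]{Gilmer} P.~Gilmer, \emph{Classical knot and link concordance}, Comment. Math. Helv. \textbf{68} (1993).

\bibitem[GJ11]{GJ} J.~Greene and S.~Jabuka, \emph{The slice-ribbon conjecture for 3-stranded pretzel knots}, Amer. J. Math. \textbf{133} (2011).

\bibitem[HKL10]{HKL} C.~Herald, P.~Kirk and C.~Livingston, \emph{Metabelian representations, twisted Alexander polynomials, knot slicing, and mutation}, Math. Z. \textbf{265} (2010).

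\bibitem[Kaw78]{Kawasaki} T.~Kawasaki, \emph{The signature theorem for $V$-manifolds}, Topology \textbf{17} (1978).

\bibitem[KL01]{KL} P.~Kirk and C.~Livingston, \emph{Concordance and mutation}, Geom. Topol. \textbf{5} (2001).

\bibitem[Lec12]{LecM} A.~G. Lecuona, \emph{On the slice-ribbon conjecture for Montesinos knots}, Trans. Amer. Math. Soc. \textbf{364} (2012).

\bibitem[Lec15]{LecP} A.~G. Lecuona, \emph{On the slice-ribbon conjecture for pretzel knots}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem[LW24]{LW} A.~G. Lecuona and A.~Wand, \emph{Fibered ribbon pretzels}, arXiv:2408.03644.

\bibitem[Lev94]{Levine} J.~P. Levine, \emph{Link invariants via the eta invariant}, Comment. Math. Helv. \textbf{69} (1994).

\bibitem[Lis07]{Lisca} P.~Lisca, \emph{Lens spaces, rational balls and the ribbon conjecture}, Geom. Topol. \textbf{11} (2007).

\bibitem[Mil17]{Miller} A.~N. Miller, \emph{Distinguishing mutant pretzel knots in concordance}, J. Knot Theory Ramifications \textbf{26} (2017).

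\bibitem[Mil68]{Milnor} J.~W. Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968.

\bibitem[Sak94]{Sakuma} M.~Sakuma, \emph{Minimal genus Seifert surfaces for special arborescent links}, Osaka J. Math. \textbf{31} (1994).

\bibitem[Sau26]{Saurabh} S.~Saurabh, \emph{Exceptional pretzel knots are not algebraically slice}, arXiv:2609.34522.

\bibitem[Wal69]{Wall} C.~T.~C. Wall, \emph{Non-additivity of the signature}, Invent. Math. \textbf{7} (1969).

\end{thebibliography}

\end{document}
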